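\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{O}}

\title{Improved Upper and Lower Bounds for Spectral CSP Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
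We study how many constraints are needed to preserve the spectral energy of a Boolean constraint satisfaction problem (CSP) on $n$ variables. Khanna, Putterman, and Sudan [ICALP 2025] constructed spectral sparsifiers of near-quadratic size for \emph{field-affine} CSPs, whose predicates have the form $\one[\sum_{i=1}^r a_iy_i\neq b \bmod p]$. They asked whether near-linear size is possible.

We improve their bound by a polynomial factor for every fixed field-affine predicate. For each arity $r$ and all but finitely many primes $p$, we construct spectral sparsifiers of the near-optimal size $\tO(n/\eps^2)$. For the remaining primes we obtain size $\tO(n^{2-1/(r+1)}/\eps^2)$. Both constructions run in polynomial time and allow arbitrary weights.

We then show that near-linear size is impossible in general. There are XOR CSPs of large arity with $\Omega(n^{\log_34})\geq\Omega(n^{1.26})$ constraints, every one of which must appear in every spectral sparsifier. A superlinear bound holds over every prime field. Thus spectral sparsifiers can be polynomially larger than combinatorial ones. The exact exponents for XORs of fixed arity and of unbounded arity remain open.
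\end{abstract}

\tableofcontents

\section{Introduction}

For graphs and hypergraphs, preserving the whole Laplacian energy takes essentially no more edges than preserving the cuts. Khanna, Putterman, and Sudan \cite{KPS25a} extended the energy to Boolean CSPs. For CSPs defined by linear equations, their sparsifiers are quadratically larger than the ones known to preserve Boolean assignments. In this work we show that this gap can be narrowed for every fixed predicate, that it disappears for many predicates, and that it cannot be removed in general. We first recall the earlier results.

\subsection{Background}

\subsubsection{Graph and Hypergraph Sparsification}

Bencz\'ur and Karger \cite{BK96} showed that the cuts of a graph are preserved by a re-weighted subgraph of near-linear size. The same is true of the energy $\sum_{uv}w_{uv}(x_u-x_v)^2$ \cite{ST11,SS11,BSS12}. For hypergraphs, the first spectral sparsifiers had cubic size \cite{SY19}. Chaining arguments reduced this to near-linear size \cite{KKTY21,Lee23,JLS23}, most recently to $O(n\log n/\eps^2)$ \cite{LZ26}. These arguments extend to sums of squared seminorms \cite{JLLS23}.

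\subsubsection{(Spectral) CSP Sparsification}

A CSP $C$ is a set of constraints $c:\zo^n\to\zo$ with weights $w_c>0$. Usually each constraint applies one predicate to a tuple of variables, with repetitions allowed. The CSP is \emph{field-affine} if each constraint has the form $\one[\ell_c(z)\ne0]$ for an affine form $\ell_c$ over $\F_p$. Such CSPs have \emph{combinatorial} sparsifiers, which preserve the value of every Boolean assignment, of near-linear size \cite{KPS24,KPS25b}. See \cite{BG25} for general predicates.

\begin{definition}[\cite{KPS25a}]
For $x\in[0,1]^n$ and $\theta\in[0,1]$, let $x^{(\theta)}_i=\one[x_i\ge\theta]$. With $\theta$ uniform, put
\[
f_c(x)=\Pr_\theta[c(x^{(\theta)})=1],\qquad Q_C(x)=\sum_{c\in C}w_cf_c(x)^2 .
\]
We call $Q_C$ the \emph{energy} of $C$. A re-weighted subset $\hat C$ of the constraints is a \emph{$(1\pm\eps)$ spectral sparsifier} if $Q_{\hat C}(x)\in(1\pm\eps)Q_C(x)$ for all $x\in[0,1]^n$.
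\end{definition}

The main theorem of \cite{KPS25a} gives spectral sparsifiers of size $\tO(n^2\log^2(p)/\eps^2)$ for field-affine CSPs, by sparsifying the tensor square of the associated linear code. The optimal binary code sparsifiers of \cite{BKMT26} can be inserted into this reduction, and show that size $O(n^2/\eps^2)$ exists for XORs. A general theory of real-valued sparsification, in terms of approximately block-diagonal obstructions, was developed in \cite{KPS26}. We know of no earlier subquadratic upper bound even for $4$-XOR, and of no earlier lower bound superlinear in $n$ for field-affine CSPs.

\subsection{Our Contributions}

Throughout, $\eps\in(0,1)$, and $\tO(\cdot)$ hides a fixed power of $\log(n|C|/\eps)$. For a single predicate of arity $r$, merging duplicates gives $|C|\le n^r$. The algorithms are randomized and succeed with probability at least $1-n^{-5}$.

Our first result goes below the quadratic bound at every fixed arity, with no dependence on the field.

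\begin{theorem}\label{thm:field}
Let $C$ be a weighted field-affine CSP on $n$ variables, each of whose constraints involves at most $r$ variables. In time $2^{O(r)}$ times a polynomial, one can compute a $(1\pm\eps)$ spectral sparsifier of $C$ with
$\tO\big(2^{O(r)}\,n^{2-1/(r+1)}/\eps^2\big)$
constraints.
\end{theorem}

For equations over the integers we reach near-linear size.

\begin{theorem}\label{thm:integer}
Let $C$ be a weighted CSP on $n$ variables with constraints $\one[\ell_c(z)\neq0]$. Suppose that each $\ell_c$ is an affine form with integer coefficients that involves at most $r$ variables and satisfies $|\ell_c|\le\kappa$ on $\zo^n$, where $\kappa\ge1$. In polynomial time, one can compute a $(1\pm\eps)$ spectral sparsifier of $C$ with $\tO(\kappa^2r^2n/\eps^2)$ constraints.
\end{theorem}

This includes the predicates ``not exactly $k$ of $r$'' and $\one[y_1+y_2\neq y_3+y_4]$. For the latter, $f_c$ vanishes at $(1,0,1,0)$ and $(0,1,1,0)$ but equals $1$ at their midpoint, so it is not comparable to any seminorm. The theorem also covers all but finitely many fields at each arity.

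\begin{corollary}\label{cor:large}
Let $P$ be a field-affine predicate of arity $r$ over $\F_p$, where $p>p_0(r):=(r+1)^{(r+1)/2}/2^r$. Every weighted CSP with predicate $P$ has a $(1\pm\eps)$ spectral sparsifier of size $\tO_r(n/\eps^2)$, computable in polynomial time.
\end{corollary}

For example, this applies to every odd $p$ at arity $3$ and to every $p\ge5$ at arity $4$. For non-constant $P$, the dependence on $n$ is optimal up to logarithms, since constraints on disjoint variables must all be kept.

One would like a bound of $\tO(n/\eps^2)$ for all field-affine CSPs, whatever their arity, as holds for hypergraphs and as was asked in \cite{KPS25a}. We prove that this is false.

\begin{theorem}\label{thm:lower}
Fix a prime $p$ and $\eps\in(0,1)$, and let $\omega_p=\log(p^2)/\log\binom{p+1}{2}>1$. For all sufficiently large $r$ and all $n\ge2r$, there is an unweighted CSP on $n$ variables with predicate $\one[y_1+\dots+y_r\ne0\bmod p]$ that has $\Omega(n\,r^{\omega_p-1})$ constraints, all of which are retained by every $(1\pm\eps)$ spectral sparsifier. In particular, XOR CSPs can require $\Omega(n^{\log_34})$ constraints.
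\end{theorem}

So near-linear size fails for XORs as soon as the arity exceeds every power of $\log n$. The proof also identifies an obstacle to improving the exponent $2$ at unbounded arity. A \emph{repair group} for a coordinate of a binary linear code is a set of other coordinates whose sum equals that coordinate in every codeword.

\begin{corollary}\label{cor:barrier}
Suppose that, for some fixed $\eps,\eta\in(0,1)$, every XOR CSP on $n$ variables has a $(1\pm\eps)$ spectral sparsifier of size $O(n^{2-\eta})$. Then every binary linear code of length $N$ with $\lfloor\sqrt N\rfloor$ disjoint repair groups for each coordinate has redundancy $\Omega(N^{1/(2-\eta)})$.
\end{corollary}

The best lower bound we know for this coding problem is $\Omega(\sqrt N)$; see \cite{RV16,LW21}.

\subsection{Technical Overview}

\subsubsection{Reducing to Covering}

Consider $m$ constraints of equal weight, and normalize the vector $f=(f_c(x))_c$ so that $\|f\|_2\le1$. Suppose that on half of the constraints, $f$ can be described to accuracy $\gamma$ using about $\tau/\gamma^2$ bits, for every $\gamma$. Chaining then shows that sampling these constraints at rate $1/2$ changes the energy by about $\sqrt\tau$. This halving scheme is standard for subspaces of $L_p$ \cite{BLM89,Tal90}. Our task is to find short descriptions of the nonlinear vector $f$.

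We view the threshold $\theta$ as time and cut it into slots of length about $\gamma/r$. Each variable flips only once, so a constraint is constant on all but $r+1$ slots. It is therefore enough to describe, for each constraint, how many slots satisfy it.

\subsubsection{Describing the Slots}

Over the integers, we integrate $\ell_c(x^{(\theta)})$ over each slot. The resulting array lies in a fixed linear space and has norm at most $\kappa$, however many slots there are. Leverage scores give a short approximate description of this array. Since $\ell_c$ is integer-valued, the approximation reveals its exact value on each constant slot.

Over $\F_p$, we instead record one codeword from each slot. Counting low-weight codewords bounds the cost by about $n/(\gamma\sqrt m)$ bits. This is within budget unless $\gamma$ is large, so it remains to show that most constraints never have a large $f_c$. We do this by finding a random family of linear dependencies through $c$ that is well spread over the other constraints.

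\subsubsection{Isolating a Constraint}

The lines of the plane $\F_q^2$, for $q$ a power of $2$, span a binary code of dimension at most $q^{\log_23}$. We use one XOR constraint per point. Fix a point, and let the rounded assignment run through the codewords of $q$ lines through it. That point has $f_c=1$, while all other points have $f_c\le1/q$. Among a small constant fraction of the $q^2$ points, it therefore carries most of the energy.

The rounded assignments must increase monotonically. To arrange this, we encode the code systematically. The lines are disjoint away from the chosen point, so each information bit turns on and off at most once, and two Boolean variables can represent it.

\subsubsection{Discussion}

We leave two gaps. First, for fixed arity and $p\le p_0(r)$, we do not determine the exponent. For $3$-XOR it lies between $1$ and $7/4$. Second, for XORs of unbounded arity the exponent lies between $\log_34$ and $2$, and there we do not improve the upper bound of \cite{KPS25a}. We have not optimized logarithmic factors.

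\subsection{Organization}

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:reduce} reduces sparsification to a covering property. Section~\ref{sec:integer} proves Theorem~\ref{thm:integer} and Corollary~\ref{cor:large}. Section~\ref{sec:field} proves Theorem~\ref{thm:field}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:barrier}, and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Energy Definitions}

We write each constraint as $c(z)=\one[\langle g_c,(z,1)\rangle\ne0]$ with $g_c\in\mathbb K^{n+1}$. Here $\mathbb K=\F_p$ for Theorem~\ref{thm:field} and $\mathbb K=\R$ for Theorem~\ref{thm:integer}. At most $r$ of the first $n$ entries of $g_c$ are nonzero, and we may assume $1\le r\le n$. The rank of a set of constraints is the rank of their vectors $g_c$. We fix
\[
\lambda=\ln(3n|C|/\eps)\ge1 .
\]

It is convenient to preserve the energy of a slightly larger class of objects.

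\begin{definition}
A \emph{sweep} is a finite nonnegative measure $\mu$ on $\zo^n$ whose support is totally ordered coordinatewise. We put $f_c(\mu)=\mu\{z:c(z)=1\}$ and $Q_C(\mu)=\sum_cw_cf_c(\mu)^2$.
\end{definition}

The law of $x^{(\theta)}$ is a sweep with energy $Q_C(x)$. Scaling a sweep, or restricting it to a subset of $\zo^n$, gives another sweep.

\begin{definition}
For $E,H\subseteq C$, let $V_H=\{v\in\mathbb K^{n+1}:\langle g_b,v\rangle=0\text{ for all }b\in H\}$. Let
\[
k(E\mid H)=\rank(E\cup H)-\rank(H),
\]
which is the rank of the functionals $g_c|_{V_H}$ for $c\in E$. Let $\cF(E\mid H)$ be the set of vectors $f=(f_c(\mu))_{c\in E}$ with $\|f\|_2\le1$, where $\mu$ ranges over sweeps with $f_b(\mu)=0$ for all $b\in H$.
\end{definition}

\subsection{Timelines and Slots}

Let $|E|=m$. For each $f\in\cF(E\mid H)$, fix a sweep $\mu$ that produces it, and discard the assignments that satisfy no constraint of $E$. This leaves $f$ unchanged, and the remaining mass is $\Lambda\le\|f\|_1\le\sqrt m$.

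List the support in increasing order, and divide $[0,\Lambda)$ into consecutive half-open intervals of lengths $\mu(z)$. Put $v_\theta=(z,1)$ on the interval of $z$, and $v_\theta=0$ for $\theta\ge\Lambda$. We call $(v_\theta)_{\theta\ge0}$ the \emph{timeline} of $f$. Each $v_\theta$ lies in $V_H$, and $f_c$ is the length of $\{\theta:\langle g_c,v_\theta\rangle\neq0\}$.

Given an accuracy $\gamma>0$, we set
\[
\alpha=\frac{\gamma}{2r+2},\qquad J=\lceil\sqrt m/\alpha\rceil,\qquad I_j=[(j-1)\alpha,j\alpha)\quad(j\in[J]),
\]
and call the intervals $I_j$ \emph{slots}.

\begin{claim}\label{clm:slots}
Let $c\in E$ and $\chi_1,\dots,\chi_J\in\zo$. Suppose that $\chi_j=\one[\langle g_c,v_\theta\rangle\ne0]$ for $\theta\in I_j$ whenever $\langle g_c,v_\theta\rangle$ is constant on $I_j$. Then $|f_c-\alpha\sum_j\chi_j|\le\gamma/2$.
\end{claim}

\begin{proof}
The value $\langle g_c,v_\theta\rangle$ can change only when one of the variables of $c$ flips, or at time $\Lambda$. So it is non-constant on at most $r+1$ slots. Each of these contributes an error of at most $\alpha$, and the other slots contribute none.
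\end{proof}

\subsection{Covering Euclidean Balls}

We use the following standard form of the dual Sudakov inequality.

\begin{lemma}[\cite{PT86}; see also \cite{BLM89}]\label{lem:sudakov}
There is an absolute constant $K$ with the following property. Let $\Pi$ be the orthogonal projection onto a subspace $Y\subseteq\R^N$, let $S\subseteq[N]$, and suppose that $\Pi_{ss}\le\sigma$ for all $s\in S$. For every $a>0$ there is a set of at most $\exp(K\sigma\ln(2N)/a^2)$ centers such that each $y\in Y$ with $\|y\|_2\le1$ has a center $y^*$ with $\max_{s\in S}|y_s-y^*_s|\le a$.
\end{lemma}

\section{Reducing Spectral Sparsification to Covering}\label{sec:reduce}

Both upper bounds will follow from one property.

\begin{definition}
Let $E,H\subseteq C$, $m=|E|$, and $\tau>0$. A set $S\subseteq E$ is \emph{$\tau$-tame} for $(E,H)$ if the following hold.
\begin{enumerate}
\item[(T1)] $f_c^2\le\tau$ for all $c\in S$ and $f\in\cF(E\mid H)$.
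\item[(T2)] For each $\gamma\in[\sqrt{\tau/m},\sqrt\tau]$, the set $\cF(E\mid H)$ has a partition into at most $\exp(\lambda\tau/\gamma^2)$ classes such that two vectors in one class differ by at most $\gamma$ in each coordinate of $S$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reduce}
Let $T\ge1$. Suppose that a subroutine, given any $E,H\subseteq C$ with $k=k(E\mid H)\ge1$ and $m=|E|\ge Tk$, finds a $(Tk/m)$-tame set of size at least $m/2$ with failure probability at most $e^{-10\lambda}$. Then, with probability at least $1-n^{-5}$, one can compute a $(1\pm\eps)$ spectral sparsifier of $C$ with $O(Tn\lambda^6/\eps^2)$ constraints, using polynomial time and polynomially many calls to the subroutine.
\end{theorem}

\subsection{Sampling a Tame Set}

\begin{claim}\label{clm:chain}
Let $S$ be $\tau$-tame for $(E,H)$, let $u_c\in[1,2]$, and let $\xi_c$ be independent uniform signs. With probability at least $1-e^{-10\lambda}$, every $f\in\cF(E\mid H)$ satisfies
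\[
\Big|\sum_{c\in S}\xi_cu_cf_c^2\Big|\le50\lambda^{3/2}\sqrt\tau .
\]
\end{claim}

\begin{proof}
Let $\gamma_i=2^{-i}\sqrt\tau$ and $I=\lfloor\frac12\log_2m\rfloor\le\lambda$. For $1\le i\le I$, fix a representative in each class of the partition at accuracy $\gamma_i$, and let $f^{(i)}$ be the representative of $f$. Put $f^{(0)}=0$. By (T1) and (T2), $|f_c-f_c^{(i)}|\le\gamma_i$ for all $c\in S$ and $0\le i\le I$.

For $i\ge1$, consider the vector with entries $u_c\big((f_c^{(i)})^2-(f_c^{(i-1)})^2\big)$, $c\in S$. Its norm is at most $2\cdot3\gamma_i\cdot\|f^{(i)}+f^{(i-1)}\|_2\le12\gamma_i$. As $f$ varies, it takes at most $\exp(2\lambda4^i)$ values. By Hoeffding's inequality, the inner product of one such vector with $\xi$ exceeds $42\sqrt{\lambda\tau}$ in absolute value with probability at most $2\exp(-6\lambda4^i)$. So none of them does, except with probability $\sum_{i\ge1}2\exp(-4\lambda4^i)\le e^{-10\lambda}$.

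Finally, $\gamma_I\le2\sqrt{\tau/m}$ gives
\[
\sum_{c\in S}u_c\big|f_c^2-(f_c^{(I)})^2\big|\le2\gamma_I\cdot2\sqrt m\le8\sqrt\tau .
\]
Telescoping bounds the sum in the claim by $42I\sqrt{\lambda\tau}+8\sqrt\tau$.
\end{proof}

\subsection{Handling Arbitrary Weights}

As in \cite{KPS25b}, we group constraints by weight and work modulo the much heavier ones. Here we must also show that little energy is lost by ignoring the thresholds at which a much heavier constraint is satisfied. Set
\[
\delta=\frac{\eps}{48\lambda},\qquad B=\frac{2500\,T\lambda^3}{\delta^2},\qquad L=\Big\lceil\log_2\frac{2|C|^2}{\delta^2}\Big\rceil=O(\lambda).
\]

\begin{claim}\label{clm:round}
Let $C'$ be a re-weighted subset of $C$ with $|C'|\ge2BL(n+1)$. With failure probability at most $2|C|e^{-10\lambda}$, one can compute a re-weighted subset $C''$ of $C'$ such that $|C''|\le\frac78|C'|$ and $Q_{C''}(\mu)\in(1\pm3\delta)Q_{C'}(\mu)$ for every sweep $\mu$.
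\end{claim}

\begin{proof}
Let $w$ denote the weights of $C'$. Put
\[
E_j=\{c:2^j\le w_c<2^{j+1}\},\qquad H_j=\{c:w_c\ge2^{j+L}\},\qquad k_j=k(E_j\mid H_j).
\]
If $R_j$ is the rank of $\{c:w_c\ge2^j\}$, then $k_j\le R_j-R_{j+L}$. Hence $\sum_jk_j\le L(n+1)$. Call a nonempty class \emph{crowded} if $|E_j|\ge Bk_j$. The crowded classes contain at least half of $C'$.

For a crowded class with $k_j\geq1$, let $S_j$ be the tame set found by the subroutine. For a crowded class with $k_j=0$, let $S_j=E_j$. For all other classes, let $S_j=\emptyset$. The union $S$ of these sets has size at least $|C'|/4$. Choose independent uniform signs $\xi_c$ for $c\in S$, and negate all of them if fewer than half equal $-1$. Define $C''$ by replacing $w_c$ with $(1+\xi_c)w_c$ for $c\in S$. Then $|C''|\le\frac78|C'|$.

Assume that all calls succeed, and that the event of Claim~\ref{clm:chain} holds for each of them with $u_c=2^{-j}w_c$. These events are unaffected by negating the signs. Fix a sweep $\mu$ and write $Q=Q_{C'}(\mu)$. Let $\mu_j$ be the restriction of $\mu$ to the assignments that satisfy no constraint of $H_j$. If $k_j=0$, then $f_c(\mu_j)=0$ for all $c\in E_j$. For the other crowded classes, the tameness parameter is at most $T/B$. Rescaling $\mu_j$ and applying Claim~\ref{clm:chain}, we obtain for every $j$
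\begin{equation}\label{eq:class}
\Big|\sum_{c\in S_j}\xi_cw_cf_c(\mu_j)^2\Big|\le\delta\,2^j\sum_{c\in E_j}f_c(\mu_j)^2\le\delta\sum_{c\in E_j}w_cf_c(\mu)^2 .
\end{equation}

Let $\eta_j$ be the mass of $\mu-\mu_j$. Then $\eta_j\le\sum_{b\in H_j}f_b(\mu)$, so $\eta_j^2\le|C|\,2^{-j-L}Q$ by Cauchy--Schwarz. It follows that
\[
\sum_j\sum_{c\in E_j}w_c\eta_j^2\le2^{1-L}|C|^2Q\le\delta^2Q.
\]
Since $0\le f_c(\mu)-f_c(\mu_j)\le\eta_j$, another use of Cauchy--Schwarz gives
\[
\sum_j\sum_{c\in E_j}w_c\big(f_c(\mu)^2-f_c(\mu_j)^2\big)\le2\sum_j\sum_{c\in E_j}w_cf_c(\mu)\eta_j\le2\delta Q .
\]
Adding this to the sum of \eqref{eq:class} over $j$ shows that $|Q_{C''}(\mu)-Q|\le3\delta Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Apply Claim~\ref{clm:round} until fewer than $2BL(n+1)=O(Tn\lambda^6/\eps^2)$ constraints remain. This takes at most $8\lambda$ rounds. The energy changes by a factor between $(1-3\delta)^{8\lambda}\ge1-\eps$ and $(1+3\delta)^{8\lambda}\le1+\eps$. The failure probability is at most $16\lambda|C|e^{-10\lambda}\le e^{-5\lambda}\le n^{-5}$.
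\end{proof}

\section{Spectral Sparsification of Integer-Affine CSPs}\label{sec:integer}

In this section $C$ is as in Theorem~\ref{thm:integer}. We verify the hypothesis of Theorem~\ref{thm:reduce} with $T=K'\kappa^2r^2$, where $K'$ is a large absolute constant.

\subsection{Building a Tame Set}

Fix $E,H$ with $m=|E|$ and $k=k(E\mid H)\ge1$, and put $\tau=Tk/m$. Let $G$ be the matrix with rows $g_c$, $c\in E$. Let $\Pi$ be the orthogonal projection onto the $k$-dimensional space $Y=G(V_H)\subseteq\R^E$. We keep the constraints of small leverage score:
\[
S=\{c\in E:\Pi_{cc}\le2k/m\}.
\]
The trace of $\Pi$ is $k$, so $|S|\ge m/2$.

\begin{claim}\label{clm:intT1}
The set $S$ satisfies (T1).
\end{claim}

\begin{proof}
Fix $c\in S$ and $f\in\cF(E\mid H)$ with timeline $v_\theta$. Consider
\[
y=\int_0^\infty\mathrm{sign}(\langle g_c,v_\theta\rangle)\,Gv_\theta\,d\theta\in Y .
\]
For each $b\in E$ we have $|y_b|\le\kappa f_b$, so $\|y\|_2\le\kappa$. A nonzero integer has absolute value at least $1$, so $y_c\ge f_c$. Therefore $f_c^2\le y_c^2\le\Pi_{cc}\|y\|_2^2\le2\kappa^2k/m\le\tau$.
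\end{proof}

\begin{claim}\label{clm:intT2}
The set $S$ satisfies (T2).
\end{claim}

\begin{proof}
Fix $\gamma\in[\sqrt{\tau/m},\sqrt\tau]$ and the corresponding slots. Since $\gamma\ge1/m$ and $r\le n$, we have $\ln(2mJ)=O(\lambda)$. For $f\in\cF(E\mid H)$, define
\[
y_{j,c}=\int_{I_j}\langle g_c,v_\theta\rangle\,d\theta\qquad(j\in[J],\ c\in E).
\]
This array lies in the direct sum $Y^J$. We have $\sum_j|y_{j,c}|\le\kappa f_c$ for each $c$, and hence $\|y\|_2\le\kappa$.

The projection onto $Y^J$ is block diagonal, so its diagonal entries on $[J]\times S$ are at most $2k/m$. Apply Lemma~\ref{lem:sudakov} to $y/\kappa$ with $a=\alpha/(3\kappa)$. This gives at most
\[
\exp\Big(\frac{18K\kappa^2k\ln(2mJ)}{m\alpha^2}\Big)\le\exp(\lambda\tau/\gamma^2)
\]
centers, such that each $y$ has a center $y^*$ with $|y_{j,c}-y^*_{j,c}|\le\alpha/3$ on $[J]\times S$. Partition the vectors $f$ according to their centers.

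Fix $c\in S$ and put $\chi_j=\one[|y^*_{j,c}|\ge\alpha/2]$. If $\langle g_c,v_\theta\rangle$ is constant on $I_j$, then $y_{j,c}$ is $\alpha$ times this integer constant. So $\chi_j=1$ exactly when the constant is nonzero. By Claim~\ref{clm:slots}, $f_c$ is within $\gamma/2$ of a number determined by the center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
The set $S$ is computed by linear algebra, and is $\tau$-tame by Claims~\ref{clm:intT1} and~\ref{clm:intT2}. Apply Theorem~\ref{thm:reduce}.
\end{proof}

\subsection{Large Primes}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Write $P(y)=\one[\sum_ia_iy_i\ne b\bmod p]$ and $Z=P^{-1}(0)$. We find an integer affine form whose zeros in $\zo^r$ are exactly $Z$. If $Z$ is empty, the constant $1$ works.

Otherwise let $W$ be the rational span of $\{(y,1):y\in Z\}$. Write a basis chosen from these vectors as the rows of an $s\times(r+1)$ matrix. Its last column is $\one$, and so belongs to a nonsingular $s\times s$ submatrix, with determinant $\Delta$ say. Replacing every other column $v$ of this submatrix by $2v-\one$ gives a $\pm1$ matrix with determinant $2^{s-1}\Delta$. By Hadamard's inequality,
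\[
0<|\Delta|\le s^{s/2}/2^{s-1}\le p_0(r)<p ,
\]
where we used that $s^{s/2}/2^{s-1}$ is nondecreasing in $s$ and that $s\le r+1$.

Suppose that $y\in\zo^r$ and $(y,1)\in W$. By Cramer's rule, $\Delta\cdot(y,1)$ is an integer combination of the basis. Hence $\Delta(\sum_ia_iy_i-b)=0\bmod p$, and so $y\in Z$. Thus the finitely many vectors $(y,1)$ with $y\in\zo^r\setminus Z$ all lie outside $W$. Some rational functional vanishes on $W$ and on none of them, and clearing denominators gives the desired form. There are only finitely many sets $Z\subseteq\zo^r$, so the form can be chosen with values bounded in terms of $r$ alone. Theorem~\ref{thm:integer} now applies.
\end{proof}

\section{Spectral Sparsification of Field-Affine CSPs}\label{sec:field}

We now work over an arbitrary prime field. Set
\[
\rho=n^{-1/(r+1)},\qquad M=n^{2r/(r+1)},\qquad A=16(r+2),\qquad\Gamma=2^{r+4}A^2M .
\]
Note that $M\rho^{2r}=1$ and $M\rho^r=n\rho\ge1$.

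\subsection{Bounding Individual Constraints}

The first step shows that most constraints never carry much of the energy.

\begin{lemma}\label{lem:sens}
Let $E\subseteq C$ and $m=|E|$. In time $2^{O(r)}$ times a polynomial, and with failure probability at most $e^{-10\lambda}$, one can find $S_1\subseteq E$ with $|S_1|\ge3m/4$ such that every $c\in S_1$ and every sweep $\mu$ satisfy
\[
f_c(\mu)^2\le\frac\Gamma m\sum_{b\in E}f_b(\mu)^2 .
\]
\end{lemma}

We find linear dependencies by sampling variables and keeping the constraints that survive. This is the cell-sampling idea from data structure lower bounds \cite{Sie04,PTW10}. Before sampling, we group variables that often occur together, in the style of the hypergraph decompositions of \cite{GKM22}.

If $m<AM$, the lemma holds with $S_1=E$. So assume that $\beta:=AM/m\le1$, and put
\[
D_j=\lceil A\rho^{j-r}/\beta\rceil\le2A\rho^{j-r}/\beta\qquad(j\in[r]).
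\]
Give each constraint a set of exactly $r$ variables that includes the ones it involves. Initially, all of these variables are \emph{free} in the constraint.

We run phases $j=r,r-1,\dots,1$. In phase $j$, as long as some set of $j$ variables is entirely free in at least $D_j$ constraints, we choose exactly $D_j$ such constraints and attach a new \emph{piece} to them. The piece has size $j$ and is labeled by this set, whose variables cease to be free in the chosen constraints. After phase $1$, for each variable that is still free somewhere, we attach one \emph{leftover} piece of size $1$ to all the constraints in which it is free. The labels of the pieces attached to a constraint now partition its $r$ variables.

\begin{claim}\label{clm:pieces}
Any nonempty family of pieces of total size $j$ is jointly attached to at most $D_j$ constraints.
\end{claim}

\begin{proof}
For a single piece this holds by construction. If there are several pieces, each has size less than $j$, and so was created after phase $j$. In any constraint attached to all of them, the union of their labels is a set of $j$ variables that was free at the end of phase $j$. There are fewer than $D_j$ such constraints.
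\end{proof}

Independently, \emph{select} each piece $P$ with probability $\rho^{|P|}$ and \emph{mark} each constraint with probability $\beta$. Let $\cR$ be the set of marked constraints all of whose pieces are selected. Every constraint belongs to $\cR$ with probability $\beta\rho^r$. Call $c\in\cR$ \emph{isolated} if $g_c$ is not in the span of $\{g_b:b\in\cR\setminus\{c\}\}$, and put $\iota_c=\Pr[c\text{ is isolated}\mid c\in\cR]$.

\begin{claim}\label{clm:isolated}
At least $3m/4$ constraints have $\iota_c\le1/4$.
\end{claim}

\begin{proof}
The vectors of the isolated constraints are linearly independent. So their number is at most $\rank(\cR)$, which is at most $1$ plus the total size of the selected pieces.

The leftover pieces contribute at most $n\rho$ to this total in expectation. The other pieces satisfy $\sum_P|P|D_{|P|}\le rm$ and $\rho^{|P|}\le D_{|P|}\beta\rho^r/A$. They therefore contribute at most $rm\beta\rho^r/A=rn\rho$. Hence
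\[
\beta\rho^r\sum_{c\in E}\iota_c\le1+(r+1)n\rho\le(r+2)n\rho=\frac{m\beta\rho^r}{16}.
\]
The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
The pieces can be built by listing the subsets of each constraint's variables. We can sample $\cR$ conditioned on $c\in\cR$ by marking $c$ and selecting its pieces, and can test isolation by Gaussian elimination. With $O(\lambda)$ samples per constraint, we estimate every $\iota_c$ to within $1/8$, except with probability $e^{-10\lambda}$. Let $S_1$ consist of the constraints with estimate at most $3/8$. Then $|S_1|\ge3m/4$ by Claim~\ref{clm:isolated}, and $\iota_c\le1/2$ for all $c\in S_1$.

Fix $c\in S_1$, and for $b\ne c$ let $\pi_b=\Pr[b\in\cR\mid c\in\cR]$. If $c(z)=1$ and $c\in\cR$ is not isolated, then some other $b\in\cR$ has $b(z)=1$. Therefore $c(z)\le2\sum_{b\ne c}\pi_b\,b(z)$ for every $z\in\zo^n$. Integrating against $\mu$ and applying Cauchy--Schwarz gives
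\[
f_c(\mu)^2\le4\Big(\sum_{b\ne c}\pi_b^2\Big)\sum_{b\in E}f_b(\mu)^2 .
\]
If the pieces shared by $b$ and $c$ have total size $j$, then $\pi_b=\beta\rho^{r-j}$. Group the constraints $b$ by the family of shared pieces. There are at most $2^r$ families, so Claim~\ref{clm:pieces} gives
\[
\sum_{b\ne c}\pi_b^2\le m\beta^2\rho^{2r}+2^r\max_{j\in[r]}D_j\beta^2\rho^{2(r-j)}\le(1+2^{r+1})A\beta\le\frac{\Gamma}{4m}.\qedhere
\]
\end{proof}

\subsection{Counting Codewords}

Put $T=96(r+1)\sqrt\Gamma$. Fix $E,H$ with $k=k(E\mid H)\ge1$ and $m=|E|\ge Tk$, and put $\tau=Tk/m$. In this subsection, spans and bases refer to the functionals $g_c|_{V_H}$. For $v\in V_H$, let $\wt(v)$ be the number of $c\in E$ with $\langle g_c,v\rangle\ne0$.

We remove disjoint spanning sets as in \cite{KPS25b}. Let $d=\lfloor m/(4k)\rfloor\ge m/(8k)$. For $i=1,\dots,d$, choose a basis $B_i$ among the constraints that remain in $E$, and remove it. Let $S_2$ be the set left at the end. Then $|S_2|\ge3m/4$, and $S_2$ lies in the span of each $B_i$.

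Low-weight codewords now have short descriptions. To avoid any dependence on $p$, we describe zero sets instead of codewords, in the spirit of \cite{Qua24}.

\begin{claim}\label{clm:record}
Each $v\in V_H$ has a \emph{record} of at most $3\,\wt(v)/d$ symbols, from a fixed alphabet of size at most $3m$, which determines the set $\{c\in S_2:\langle g_c,v\rangle\ne0\}$. The record is empty only if this set is empty. A concatenation of nonempty records can be parsed uniquely.
\end{claim}

\begin{proof}
Some basis $B_i$ has $u\le\wt(v)/d$ members that do not vanish at $v$. If $u=0$, then all of $S_2$ vanishes at $v$, and we use the empty record.

Otherwise, let $F$ be the set of members of $S_2\cup B_i$ that vanish at $v$. Its span has dimension at most $|B_i|$, and $F$ contains $|B_i|-u$ members of $B_i$. So these members, together with at most $u$ further members of $F$, span $F$. A constraint of $S_2$ vanishes at $v$ exactly when it lies in this span.

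We record the index $i$, then the $u$ non-vanishing members of $B_i$, and then the further members of $F$, using a separate set of symbols for each of the three kinds of entry. The length is at most $2u+1\le3u$, and the index marks the start of the record.
\end{proof}

\begin{claim}\label{clm:fieldtame}
If $S_1$ is as in Lemma~\ref{lem:sens}, then $S=S_1\cap S_2$ is $\tau$-tame for $(E,H)$.
\end{claim}

\begin{proof}
Let $c\in S$ and $f\in\cF(E\mid H)$. Whenever $\langle g_c,v_\theta\rangle\neq0$, each $B_i$ has a member that does not vanish at $v_\theta$, and so $\wt(v_\theta)\ge d$. Since $\int\wt(v_\theta)\,d\theta=\|f\|_1\le\sqrt m$, we get $f_c\le\sqrt m/d\le8k/\sqrt m$. Lemma~\ref{lem:sens} gives $f_c\le\sqrt{\Gamma/m}$. Multiplying the two bounds proves (T1).

For (T2), a single class suffices if $\gamma\ge\sqrt{\Gamma/m}$. Suppose that $\gamma<\sqrt{\Gamma/m}$. In each slot $I_j$, choose a time $\theta_j$ that minimizes $\wt(v_\theta)$. Then $\sum_j\wt(v_{\theta_j})\le\sqrt m/\alpha$. Concatenating the records of the vectors $v_{\theta_j}$ gives a word of length at most
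\[
\frac{3\sqrt m}{\alpha d}\le\frac{48(r+1)k}{\gamma\sqrt m}\le\frac{48(r+1)k\sqrt\Gamma}{m\gamma^2}=\frac{\tau}{2\gamma^2}.
\]
There are at most $(3m+1)^{\tau/(2\gamma^2)}\le\exp(\lambda\tau/\gamma^2)$ such words. Partition the vectors $f$ according to their words. For each $c\in S$, the word determines $\sum_j\one[\langle g_c,v_{\theta_j}\rangle\ne0]$. By Claim~\ref{clm:slots}, it determines $f_c$ to within $\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The set $S$ of Claim~\ref{clm:fieldtame} has size at least $m/2$ and can be found in the stated time. Theorem~\ref{thm:reduce} therefore applies with $T=O(r^22^{r/2}n^{r/(r+1)})$. The resulting sparsifier has $O(r^22^{r/2}n^{2-1/(r+1)}\lambda^6/\eps^2)$ constraints.
\end{proof}

\section{Establishing Lower Bounds}\label{sec:lower}

Fix $\eps\in(0,1)$ and put $\zeta=(1-\eps)/5$. We use the following approximately diagonal obstruction (compare \cite{BG25,KPS26}).

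\begin{definition}
An unweighted CSP is \emph{spectrally non-redundant} if each constraint $c$ has a \emph{witness} $x^c\in[0,1]^n$ with $f_c(x^c)=1$ and $\sum_{b\ne c}f_b(x^c)^2\le\zeta$.
\end{definition}

\begin{claim}\label{clm:witness}
Every $(1\pm\eps)$ spectral sparsifier of a spectrally non-redundant CSP retains all of its constraints.
\end{claim}

\begin{proof}
Let $\hat C$ be a sparsifier with weights $\hat w$. For each constraint $b$ we have
$\hat w_b\le Q_{\hat C}(x^b)\le(1+\eps)(1+\zeta)\le4$.
If $\hat w_c=0$ for some $c$, then $Q_{\hat C}(x^c)\le4\zeta<1-\eps$. This is impossible, since $Q_C(x^c)\ge1$.
\end{proof}

\subsection{From Codes to CSPs}

Call a linear code $\cL\subseteq\F_p^U$ \emph{$t$-spread} if, for every $u\in U$, there are codewords $v_1,\dots,v_t$ that equal $1$ at $u$ and whose supports are pairwise disjoint outside $u$.

\begin{lemma}\label{lem:transfer}
Let $\cL\subseteq\F_p^U$ be a $t$-spread code of dimension $k$. Then there is a spectrally non-redundant CSP with $pk$ variables and $\min(|U|,\lfloor\zeta t^2\rfloor)$ constraints, each of the form $\one[\ell(y)\ne0]$ for a linear form $\ell$ over $\F_p$.
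\end{lemma}

\begin{proof}
Choose an information set $I\subseteq U$ of size $k$. Thus there are coefficients $G_{u,i}$ such that $v(u)=\sum_{i\in I}G_{u,i}v(i)$ for all $v\in\cL$ and $u\in U$. For each $i\in I$ we introduce $p$ Boolean variables $y_{i,1},\dots,y_{i,p}$, whose sum modulo $p$ represents the $i$th symbol. Choose any $U'\subseteq U$ of size $\min(|U|,\lfloor\zeta t^2\rfloor)$, and for each $u\in U'$ include the constraint
\[
c_u(y)=\one\Big[\sum_{i\in I}G_{u,i}\,(y_{i,1}+\dots+y_{i,p})\ne0\bmod p\Big].
\]

Fix $u\in U'$ and its codewords $v_1,\dots,v_t$. We define a witness $x$ separately on the variables of each $i\in I$.
\begin{enumerate}
\item If $i=u$, give one variable the value $1$ and the others the value $0$.
\item If $i\neq u$ and every $v_s$ vanishes at $i$, give all the variables the value $0$.
\item Otherwise there is exactly one $s$ with $v_s(i)\neq0$. Write $v_s(i)=a$ with $a\in\{1,\dots,p-1\}$. Give $a$ variables the value $1-(s-1)/t$, and the other $p-a$ variables the value $1-s/t$.
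\end{enumerate}
Let $s'\in[t]$ and $\theta\in\big(1-s'/t,\ 1-(s'-1)/t\big]$. In the third case, the number of variables rounded to $1$ is $0$ if $s'<s$, is $a$ if $s'=s$, and is $p$ if $s'>s$. So in all three cases, the rounded variables of $i$ sum to $v_{s'}(i)$ modulo $p$. It follows that $c_{u'}(x^{(\theta)})=\one[v_{s'}(u')\ne0]$ for all $u'\in U'$, and hence
\[
f_{c_{u'}}(x)=\frac1t\,\big|\{s\in[t]:v_s(u')\neq0\}\big| .
\]
This equals $1$ for $u'=u$, and is at most $1/t$ for $u'\ne u$. The other constraints thus have total energy at most $|U'|/t^2\le\zeta$.
\end{proof}

\subsection{Lines in the Plane}

The following rank bound is classical \cite{MM68,Smi69}. We include its short proof.

\begin{claim}\label{clm:plane}
Let $q=p^h$. The code over $\F_p$ spanned by the indicators of the lines $Y=aX+b$ in $\F_q^2$ is $q$-spread and has dimension at most $\binom{p+1}{2}^h$.
\end{claim}

\begin{proof}
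Each point lies on $q$ of these lines, and they meet only at that point. The indicator of a line is
\[
1-(Y-aX-b)^{q-1}=1-\prod_{i=0}^{h-1}\big(Y^{p^i}-a^{p^i}X^{p^i}-b^{p^i}\big)^{p-1}.
\]
The $i$th factor is a polynomial of total degree at most $p-1$ in $X^{p^i}$ and $Y^{p^i}$. These polynomials form a space of dimension $\binom{p+1}2$ that contains the constants. So all the indicators lie in one $\F_q$-space of dimension at most $\binom{p+1}2^h$. Their entries lie in $\F_p$, so their rank over $\F_p$ is the same as their rank over $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be the largest integer with $p^2\binom{p+1}2^h\le r$, and let $q=p^h$. Then $q^2=\Theta_p(r^{\omega_p})$. Lemma~\ref{lem:transfer} and Claim~\ref{clm:plane} give a spectrally non-redundant CSP with at most $r/p$ variables and $\lfloor\zeta q^2\rfloor=\Omega(r^{\omega_p})$ constraints.

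To put each constraint in the required form, list each variable as many times as its coefficient in $\{0,\dots,p-1\}$. (For $p=2$, no variable is repeated.) This gives a tuple of length at most $r$. Reserve $r$ additional variables, and use them to pad every tuple to length exactly $r$. On the remaining $n-r$ variables, place $\lfloor(n-r)/r\rfloor\ge n/(4r)$ disjoint copies of the instance.

Extend each witness by zero on the padding variables and on the other copies. The all-zero assignment satisfies no constraint, so the witnesses remain valid. We obtain a spectrally non-redundant CSP with $\Omega(n\,r^{\omega_p-1})$ constraints, and Claim~\ref{clm:witness} applies. For the last statement of the theorem, take $p=2$ and $r=\lfloor n/2\rfloor$, and note that $\omega_2=\log_34$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
Let the code have redundancy $k$, and put $t=\lfloor\sqrt N\rfloor$. A repair group for a coordinate $u$, together with $u$ itself, is the support of a dual codeword. So the dual code is $t$-spread and has dimension $k$. Lemma~\ref{lem:transfer} gives a spectrally non-redundant XOR CSP with $2k$ variables and $\Omega(N)$ constraints. By Claim~\ref{clm:witness} and the hypothesis, $N=O(k^{2-\eta})$.
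\end{proof}

\begin{thebibliography}{BKMT26}

\bibitem[BG25]{BG25} J.~Brakensiek and V.~Guruswami. Redundancy is all you need. In \emph{STOC}, 2025.

\bibitem[BK96]{BK96} A.~Bencz\'ur and D.~Karger. Approximating $s$-$t$ minimum cuts in $\tO(n^2)$ time. In \emph{STOC}, 1996.

\bibitem[BKMT26]{BKMT26} A.~Basu, P.~Kothari, R.~Meka, and S.~Tudose. Optimal sparsifiers for abelian Cayley graphs. arXiv:2607.08261, 2026.

\bibitem[BLM89]{BLM89} J.~Bourgain, J.~Lindenstrauss, and V.~Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.}, 162, 1989.

\bibitem[BSS12]{BSS12} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem[GKM22]{GKM22} V.~Guruswami, P.~Kothari, and P.~Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. In \emph{STOC}, 2022.

\bibitem[JLLS23]{JLLS23} A.~Jambulapati, J.~Lee, Y.~Liu, and A.~Sidford. Sparsifying sums of norms. In \emph{FOCS}, 2023.

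\bibitem[JLS23]{JLS23} A.~Jambulapati, Y.~Liu, and A.~Sidford. Chaining, group leverage score overestimates, and fast spectral hypergraph sparsification. In \emph{STOC}, 2023.

\bibitem[KKTY21]{KKTY21} M.~Kapralov, R.~Krauthgamer, J.~Tardos, and Y.~Yoshida. Spectral hypergraph sparsifiers of nearly linear size. In \emph{FOCS}, 2021.

\bibitem[KPS24]{KPS24} S.~Khanna, A.~Putterman, and M.~Sudan. Code sparsification and its applications. In \emph{SODA}, 2024.

\bibitem[KPS25a]{KPS25a} S.~Khanna, A.~Putterman, and M.~Sudan. A theory of spectral CSP sparsification. In \emph{ICALP}, 2025. arXiv:2504.16206.

\bibitem[KPS25b]{KPS25b} S.~Khanna, A.~Putterman, and M.~Sudan. Efficient algorithms and new characterizations for CSP sparsification. In \emph{STOC}, 2025.

\bibitem[KPS26]{KPS26} S.~Khanna, A.~Putterman, and M.~Sudan. A unified theory of sparsification. arXiv:2607.16126, 2026.

\bibitem[Lee23]{Lee23} J.~Lee. Spectral hypergraph sparsification via chaining. In \emph{STOC}, 2023.

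\bibitem[LW21]{LW21} R.~Li and M.~Wootters. Lifted multiplicity codes and the disjoint repair group property. \emph{IEEE Trans. Inform. Theory}, 67, 2021.

\bibitem[LZ26]{LZ26} C.~Liu and Y.~Zhang. Rank-independent spectral hypergraph sparsification via global-dictionary chaining. arXiv:2607.09074, 2026.

\bibitem[MM68]{MM68} F.~J. MacWilliams and H.~B. Mann. On the $p$-rank of the design matrix of a difference set. \emph{Information and Control}, 12, 1968.

\bibitem[PT86]{PT86} A.~Pajor and N.~Tomczak-Jaegermann. Subspaces of small codimension of finite-dimensional Banach spaces. \emph{Proc. Amer. Math. Soc.}, 97, 1986.

\bibitem[PTW10]{PTW10} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{FOCS}, 2010.

\bibitem[Qua24]{Qua24} K.~Quanrud. Quotient sparsification for submodular functions. In \emph{SODA}, 2024.

\bibitem[RV16]{RV16} S.~Rao and A.~Vardy. Lower bound on the redundancy of PIR codes. arXiv:1605.01869, 2016.

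\bibitem[Sie04]{Sie04} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.}, 33, 2004.

\bibitem[Smi69]{Smi69} K.~J.~C. Smith. On the $p$-rank of the incidence matrix of points and hyperplanes in a finite projective geometry. \emph{J. Combin. Theory}, 7, 1969.

\bibitem[SS11]{SS11} D.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 40, 2011.

\bibitem[ST11]{ST11} D.~Spielman and S.-H. Teng. Spectral sparsification of graphs. \emph{SIAM J. Comput.}, 40, 2011.

\bibitem[SY19]{SY19} T.~Soma and Y.~Yoshida. Spectral sparsification of hypergraphs. In \emph{SODA}, 2019.

\bibitem[Tal90]{Tal90} M.~Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.}, 108, 1990.

\end{thebibliography}

\end{document}
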